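\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathscr F}}
\def\EE{{\mathscr E}}
\def\M{{\mathsf M}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}

\begin{document}

\centerline{\large\bf The speed of Muller's ratchet and of adaptation}
\medskip
\centerline{\large\bf in large asexual populations}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.}
We compute to leading order the long-time speed of a large Wright--Fisher
population under mutation and multiplicative selection, for a general law of
the mutations. This proves the formula predicted by Rouzine, Wakeley and
Coffin~\cite{rwc} for the rate of Muller's ratchet. It also gives, with their
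constants, the $(\log N)^{1/3}$ and $\log N/(\log\log N)^2$ laws for the rate of
adaptation. The lower bound is built on a variant of an inequality of
A\"{\i}d\'ekon, Hu and Shi~\cite{ahs} for inhomogeneous Galton--Watson processes.
\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

A population has $N\ge2$ individuals in each generation $r=0,1,2,\ldots$, and
individual $i$ of generation $r$ has fitness $\exp(X_r^i)$. The members of
generation $r+1$ choose their parents independently, with probabilities
proportional to fitness. The log-fitness of a child is that of its parent plus a
mutation, which is an independent copy of a real random variable $\xi$. We assume
that $\E(\xi^2)<\infty$ and that
$$
\Lambda(p):=\log\E(\ee^{p\xi})<\infty,\qquad p\ge0 .
$$
There is a constant $v_N$, the \emph{speed}, such that $X^i_r/r\to v_N$ almost
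surely as $r\to\infty$, for every $i$ and every initial population. The problem is
to estimate $v_N$ when $N$ is large.

The oldest case is Muller's ratchet, in the form given by Haigh~\cite{haigh}. Each
child receives a Poisson number of new mutations, with mean $U$, and $k$ mutations
give fitness $(1-s)^k$. The smallest number of mutations in the population can only
increase. Let $R_N$ be its long-time increase per generation, called the rate of the
ratchet. See Etheridge, Pfaffelhuber and Wakolbinger~\cite{epw} for the history of
the question. By a non-rigorous travelling wave argument, Rouzine, Wakeley and
Coffin~\cite{rwc} (see also \cite{rbw}) predicted that $\varrho=R_N/U$ satisfies, to
leading order,
\begin{equation}
 1-\frac{\varrho}{2}\Big[(1-\log\varrho)^2+1\Big]=\kappa ,
 \label{rwc}
\end{equation}
where $\kappa$ stands for $\frac sU\log(Ns)$. When beneficial mutations are present,
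similar arguments predict a speed of order $(\log N)^{1/3}$ for diffusive mutations
(\cite{tlk}, \cite{ckl}), and of order $\log N/(\log\log N)^2$ for mutations of a
fixed size (\cite{df}, \cite{rbw}). These predictions are reviewed in \cite{psk}.

Rigorous results are fewer. For a Moran model with fixed parameters, Yu, Etheridge
and Cuthbertson~\cite{yec} showed that the speed is at least $(\log N)^{1-\delta}$,
and Kelly \cite{kelly1}, \cite{kelly2} obtained bounds of order
$\log N/(\log\log N)^2$. Durrett and Mayberry~\cite{dm} treated mutations so rare
that boundedly many types coexist. The closest work is that of
Schweinsberg~\cite{sch}. He confirmed the prediction of \cite{df}, over a bounded
number of sweeps, for a Moran model in which all mutations have the same beneficial
effect $s$ and occur at a rate much smaller than $s$. Roberts and
Schweinsberg~\cite{rs} studied the diffusive regime through a branching Brownian
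motion in which the speed of the mean fitness is imposed. The rate of the ratchet
has been studied in \cite{gsw} for a variant with tournament selection. We know of
no earlier proof of \eqref{rwc}, for any $\kappa\in(0,1)$, nor of the
$(\log N)^{1/3}$ law.

One statement covers all these regimes. Adding a constant to $\xi$ adds the same
constant to $v_N$, so let $\E(\xi)=0$. The law of $\xi$ may depend on $N$. Given a
time scale $a=a_N$, set
$$
n:=\log\frac Na ,\qquad \lambda_N(p):=\frac an\,\Lambda(ap),\quad p\ge0 .
$$
We make the following assumptions as $N\to\infty$.
\begin{itemize}
\item[(H1)] $a\to\infty$, and $a\le N^{1-\eta}$ for some constant $\eta>0$.
\item[(H2)] For some $p_\infty\in(0,\infty]$, $\lambda_N(p)$ has a finite limit
$\lambda(p)$ if $0\le p<p_\infty$, and tends to $\infty$ if $p>p_\infty$. Moreover,
$\lambda(p)=o(p)$ as $p\to0$.
\item[(H3)] For every $C>0$,
$\sup\{\lambda_N''(p):\ 0\le p\le C,\ \lambda_N'(p)\le C\}=o(n)$.
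\end{itemize}
[The last condition asks that single mutations be small compared with the spread of
the population. The function $\lambda$ is convex, hence differentiable almost
everywhere.]

\begin{theorem}
\label{t:main}
Assume $\E(\xi)=0$ and {\rm (H1)--(H3)}. Then
$$
\lim_{N\to\infty}\frac{a^2}{n}\,v_N=V,
\qquad\hbox{where}\qquad
V:=\inf_{0<p<p_\infty}\frac{2}{p^2}\Big(1+\int_0^p q\,\lambda'(q)\d q\Big).
$$
\end{theorem}

If $\lambda$ is smooth and strictly convex, differentiation in $p$ shows that
\begin{equation}
 V=\lambda'(p_*)\qquad\hbox{whenever}\qquad
 \frac12\int_0^{p_*}q^2\lambda''(q)\d q=1 .
 \label{pstar}
\end{equation}
For Haigh's model this gives the conjectured formula.

\begin{theorem}
\label{t:ratchet}
Let $s=s_N\to0$ with $s\ge N^{-1+\eta}$ for some $\eta>0$, and let $U=U_N$ be such
that $\frac sU\log(Ns)\to\kappa\in(0,\infty)$. If $\kappa<1$, then $R_N/U$ converges
to the unique solution $\varrho\in(0,1)$ of \eqref{rwc}. If $\kappa\ge1$, then
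$R_N/U\to0$.
\end{theorem}

We do not determine the order of $R_N$ when $\kappa\ge1$. The results on adaptation
are collected in Theorem \ref{t:adapt}.

Our starting point is the way A\"{\i}d\'ekon, Hu and Shi~\cite{ahs} control level
sets of branching Brownian motion. They count the particles that follow a prescribed
path, and apply an exponential Chebyshev inequality one generation at a time. Once
the count is exponentially large, it is governed by its first moment, up to an event
of doubly exponentially small probability. [For typical growth along paths in a
prescribed environment, see also \cite{bbhhr}.] In our model the growth rate along a
path involves the mean fitness. The latter is produced by the population itself and
could a priori oscillate for ever. The inequality survives this dependence, and we
use it to show that any lower bound on the local speed of the mean fitness improves
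itself, until it reaches $V$.

Section \ref{s:ineq} contains the inequality. Theorem \ref{t:main} is proved in
Section \ref{s:proof}, and the applications are derived in Section \ref{s:appl}.

\section{An inequality for branching populations}
\label{s:ineq}

Let $(W_r,\,0\le r\le T)$ be adapted to a filtration $(\F_r)$, with $W_0=1$. Assume
that, conditionally on $\F_{r-1}$, $W_r$ is a finite sum of independent non-negative
terms, and that
$$
\E(W_r\,|\,\F_{r-1})\ge W_{r-1},\qquad 1\le r\le T .
$$

\begin{proposition}
\label{p:GW}
Let $L>0$. For $1\le r\le T$, let $G_r\in\F_{r-1}$ be an event on which every term
of $W_r$ is at most $1/L$. Then
$$
\P\Big(\Big\{W_T\le\frac14\Big\}\cap G_1\cap\cdots\cap G_T\Big)
\le\exp\Big(-\frac{L}{4T}\Big).
$$
\end{proposition}

This is a counterpart for lower deviations of \cite[Proposition 2.1]{ahs}, and the
proof follows the same plan. Below, $W_r$ is the weighted size of a subpopulation
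divided by its predicted size, and $G_r$ says that the prediction is large. What
matters for us is that the prediction may be random.

\bigskip

\noindent{\it Proof of Proposition \ref{p:GW}.} Let $\beta_r:=L/(2T-r)$. Since
$1-\ee^{-z}\ge z/(1+z)$ for $z\ge0$, we have
$L(1-\ee^{-\beta_r/L})\ge\beta_{r-1}$. By convexity,
$\ee^{-\beta_r z}\le1-\beta_{r-1}z$ for $z\in[0,1/L]$. Conditional independence then
gives, on $G_r$,
$$
\E(\ee^{-\beta_rW_r}\,|\,\F_{r-1})
\le\exp\big(-\beta_{r-1}\E(W_r\,|\,\F_{r-1})\big)\le\ee^{-\beta_{r-1}W_{r-1}} .
$$
By induction, $\E(\ee^{-\beta_TW_T}{\bf1}_{G_1\cap\cdots\cap G_T})\le\ee^{-\beta_0}$.
The probability in the statement is therefore at most
$\ee^{\beta_T/4-\beta_0}=\ee^{-L/(4T)}$.\qed

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

Put $g:=n/a$. Time is naturally measured in units of $a$, log-fitness in units of
$g$, and speed in units of $g/a$. By (H1),
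$$
\eta\log N\le n\le\log N,\qquad g=o(n),\qquad Ng=n\ee^n .
$$
Throughout, $N$ is large, and $C$ denotes constants depending neither on $N$ nor on
the parameter $\varepsilon$ introduced later. Let $\F_r$ record the initial
population, and all choices of parents and all mutations up to generation $r$. Define
$$
\Phi_r(p):=\log\Big(\frac1N\sum_{i=1}^N\ee^{pX^i_r}\Big),\qquad
m_r:=\Phi_r(1),\qquad M_r:=\sum_{j=0}^{r-1}m_j .
$$
Individual $i$ of generation $r$ has on average $\ee^{X_r^i-m_r}\le N$ children.
Given $\F_r$, the variables $X^i_{r+1}$ are i.i.d., and
\begin{equation}
 \E\big(\ee^{pX^i_{r+1}}\,|\,\F_r\big)=\exp\big(\Phi_r(p+1)-m_r+\Lambda(p)\big).
 \label{mgf}
\end{equation}
[For an infinite population, this is the classical recursion for cumulants; see
\cite{burger}, \cite{epw}.]

With conditional probability at least $N^{-N}$, all children choose the same parent,
and their relative positions then have a fixed law. Modulo translations, the
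population is thus a Markov chain satisfying Doeblin's condition. Moreover,
$\E[(X^i_{r+1}-m_r)^2\,|\,\F_r]\le1+(\log N)^2+\E(\xi^2)$. The ergodic theorem gives
the existence of $v_N$. From now on the chain is stationary, and it is translated so
that
$$
m_0=0 .
$$
If $F:\R^N\to\R$ commutes with translations and lies between the smallest and the
largest coordinates, then $F(X_r)-m_r$ is stationary and integrable, so that
\begin{equation}
 \E[F(X_1)-F(X_0)]=\E(m_1)=v_N .
 \label{stat}
\end{equation}

Take for $F$ the arithmetic mean $\overline X_r$. With $y_i:=X^i_r-m_r$, we have
$\sum_i\ee^{y_i}=N$, and
\begin{equation}
 f_r:=\E(\overline X_{r+1}-\overline X_r\,|\,\F_r)=\frac1N\sum_iy_i(\ee^{y_i}-1),
 \qquad \E(f_r)=v_N .
 \label{fisher}
\end{equation}
All terms of the sum are non-negative, so $v_N\ge0$. Jensen's inequality gives
$\sum_iy_i\le0\le\sum_iy_i\ee^{y_i}$, whence
\begin{equation}
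 0\le m_r-\overline X_r\le f_r .
 \label{mean}
\end{equation}

The effect of sampling is measured by the Jensen gap in \eqref{mgf},
$$
D(p):=\E\big[\Phi_0(p+1)+\Lambda(p)-\Phi_1(p)\big]\in[0,\infty).
$$
Applying \eqref{stat} to $\Phi_r(p)/p$ (the case $p=0$ being trivial), we get
\begin{equation}
 \E[\Phi_0(p+1)-\Phi_0(p)]=p\,v_N-\Lambda(p)+D(p),\qquad p\ge0 .
 \label{identity}
\end{equation}
Write $\pi_i(p):=\ee^{pX_0^i}/\sum_j\ee^{pX_0^j}$.

\begin{lemma}
\label{l:gap}
The function $D$ is non-decreasing, and
$\E\sum_i\pi_i(p)^2\le24D(p)+\frac4N$ for $p\ge0$.
\end{lemma}

\noindent{\it Proof.} We work conditionally on $\F_0$. Let $Y_i:=X_1^i$,
$w_i:=\ee^{pY_i}$ and $S:=\sum_iw_i$. The conditional gap is
$\Gamma(p):=\log\E(S)-\E(\log S)$, and $D(p)$ is its mean.

Let $\widehat\E$ be expectation under the law tilted by $w_1/\E(w_1)$. The function
$\psi(y):=\E[(\ee^{py}+w_2+\cdots+w_N)^{-1}]$ is non-increasing, and
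$N\E(w_1)\widehat\E[\psi(Y_1)]=N\E(w_1/S)=1$. By Chebyshev's correlation inequality,
$$
\frac{\mathrm d}{\mathrm dp}\E(\log S)=N\E(w_1)\,\widehat\E[Y_1\psi(Y_1)]
\le\widehat\E(Y_1)=\frac{\mathrm d}{\mathrm dp}\log\E(S).
$$
So $\Gamma$ is non-decreasing.

Let $(w_i')$ be an independent copy of $(w_i)$, with sum $S'$, and let
$\Delta:=\frac{S-S'}{S+S'}$. By Jensen's inequality,
$$
\Gamma(p)\ge\E\log\frac{S+S'}{2(SS')^{1/2}}=-\frac12\E\log(1-\Delta^2)
\ge\frac12\E(\Delta^2).
$$
Exchanging $w_i$ and $w_i'$ for a single $i$ preserves the joint law and $S+S'$.
Hence $\E(\Delta^2)=\E\frac{\sum_i(w_i-w_i')^2}{(S+S')^2}$. Permuting the $w_i'$ shows
that $\E\frac{\sum_iw_iw_i'}{(S+S')^2}=\frac1N\E\frac{SS'}{(S+S')^2}\le\frac1{4N}$.
Therefore
$$
\E\frac{\sum_iw_i^2}{(S+S')^2}\le\frac12\E(\Delta^2)+\frac1{4N}.
$$
Now $\sum_iw_i^2/S^2$ is at most $16\sum_iw_i^2/(S+S')^2$ if $S'\le3S$, and at most
$1\le4\Delta^2$ otherwise. Its expectation is thus at most
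$12\,\E(\Delta^2)+\frac4N\le24\,\Gamma(p)+\frac4N$. We integrate over $\F_0$ and use
stationarity.\qed

\begin{lemma}
\label{l:universal}
For every integer $A\ge1$,
$$
\frac{A(A+1)}2\,v_N\le\log\min\{N,\ 24ND(A)+4\}+\sum_{k=0}^{A-1}[\Lambda(A)-\Lambda(k)] .
$$
\end{lemma}

\noindent{\it Proof.} We compare two $\ell^p$ norms, as is usual for polymers on
trees \cite{bpp}. With $\pi_i=\pi_i(A)$, concavity of $z\mapsto z^{1/A}$ gives
$$
A[\Phi_0(A+1)-\Phi_0(A)]-\Phi_0(A)
=\log N+A\log\sum_i\pi_i^{1+1/A}\le\log\Big(N\sum_i\pi_i^2\Big).
$$
By Lemma \ref{l:gap}, the mean of the right-hand side is at most
$\log\min\{N,\,24ND(A)+4\}$. By \eqref{identity} and $\Phi_0(0)=0$, the mean of the
left-hand side equals
$$
\sum_{k=0}^{A-1}\big[(A-k)v_N-\Lambda(A)+\Lambda(k)+D(A)-D(k)\big].
$$
It remains to use $D(A)\ge D(k)$.\qed

\bigskip

Taking $A=\lfloor pa\rfloor$ for a fixed $p\in(0,p_\infty)$, we obtain the a priori
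bound
\begin{equation}
 v_N\le C\,\frac ga .
 \label{apriori}
\end{equation}

\subsection{The fittest individuals}

Let $X^{(1)}\ge\cdots\ge X^{(N)}$ be the ordered log-fitnesses in generation $0$.
Proposition \ref{p:GW} is useful only for large subpopulations. We therefore need to
know that $\Phi_0$ is not carried by a few individuals far ahead of the others.

\begin{lemma}
\label{l:tip}
Let $A=A_N\ge1$ be integers with $A=O(a)$ and $\Lambda(A)=O(g)$. Then $D(A)=O(g)$.
Moreover, if $\varepsilon\in(0,\frac12)$ and $K:=\lceil a\ee^{\varepsilon n}\rceil$,
the random variable
$$
\Phi_0(A)-\max_{K\le\ell\le N}\Big(\log\frac\ell N+AX^{(\ell)}\Big)
$$
is non-negative, and its mean is at most $C\varepsilon^{1/2}n$ for all large $N$.
\end{lemma}

\noindent{\it Proof.} Non-negativity is clear. Let
$$
Z(y):=\#\{i:X_0^i>y\},\qquad b:=\min\Big\{\frac18,\frac{n^{1/2}}a\Big\},\qquad
K_0:=\Big\lceil\frac2b\Big\rceil,\qquad Y:=\max\{X^{(K_0)},4b\}.
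$$
Note that $b=o(g)$, that $K_0\le K\le N/2$, and that $Z(y)\ee^y\le N$ for all $y$.

\medskip
\noindent{\it Step 1.} We claim that, uniformly in $\theta\in(0,b]$,
\begin{equation}
 \E\int_{4b}^\infty\Big[\exp\big(-\theta\ee^bZ(y)\big)-\exp\big(-\theta\ee^yZ(y)\big)\Big]\d y
 \le C\,\frac ga .
 \label{thin}
\end{equation}
For $x\in\R^N$, keep each coordinate independently with probability $\theta$. Let
$F(x)$ be the mean of the largest kept coordinate, given that at least one is kept.
For $x=X_0$, this largest coordinate has distribution function
$$
y\mapsto\frac{(1-\theta)^{Z(y)}-(1-\theta)^N}{1-(1-\theta)^N}.
$$
The function $F$ is convex and mutations are centred. Hence $\E F(X_1)$ can only
decrease if each child is given the log-fitness of its parent. Let $G(y):=Z(y)/N$ and
$\widetilde G(y):=\frac1N\sum_i\ee^{X_0^i}{\bf1}_{\{X_0^i>y\}}$. Given $\F_0$, the number
of children whose parent is above $y$ is binomial with parameters $N$ and
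$\widetilde G(y)$. So \eqref{stat} yields
\begin{equation}
 \E\int_\R\Big[(1-\theta)^{NG(y)}-(1-\theta\widetilde G(y))^N\Big]\d y\le v_N .
 \label{thin0}
\end{equation}
We have $\widetilde G\ge\ee^yG$ and $1-\widetilde G\le\ee^y(1-G)$. Using the first
inequality for $y\ge0$ and the second for $y\le0$, we find that $\widetilde G\ge G$
everywhere, and that $\widetilde G\ge G+\theta G(1-G)$ if $|y|\ge2\theta$. By Taylor's
formula, $(1-\theta)^G\ge1-\theta G-\theta^2G(1-G)$. The integrand in \eqref{thin0} is
thus non-negative for $|y|\ge2\theta$. For every $y$, it is at least
$\ee^{-\theta(1+\theta)Z}-\ee^{-\theta N\widetilde G}$. This is at least $-\theta$,
because $N\widetilde G\ge Z$. It is also at least the integrand in \eqref{thin},
because $N\widetilde G\ge\ee^yZ$. The left-hand side of \eqref{thin} is therefore at
most $v_N+4\theta^2$. The claim follows from \eqref{apriori} and $b^2\le g/a$.

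\medskip
\noindent{\it Step 2.} We show that
\begin{equation}
 \E(Y)\le Cg,\qquad \E(Y-X^{(K)})\le C\varepsilon^{1/2}g .
 \label{Y}
\end{equation}
For $0<\theta_0<b$,
$$
\int_{\theta_0}^b\big[\ee^{-\theta\ee^bZ}-\ee^{-\theta\ee^yZ}\big]\frac{\mathrm d\theta}\theta
=\int_b^y\big[\ee^{-\theta_0\ee^uZ}-\ee^{-b\ee^uZ}\big]\d u .
$$
The last integrand is non-negative, and it is at least $\ee^{-1}-\ee^{-2}$ when
$Z\ge K_0$ and $\theta_0\ee^uZ\le1$. Since $Z(y)\ge K_0$ for $4b\le y<Y$,
\eqref{thin} gives
\begin{equation}
 \E\int_{4b}^Y\mathrm dy\int_b^y{\bf1}_{\{\theta_0\ee^uZ(y)\le1\}}\d u
 \le C\,\frac ga\log\frac b{\theta_0}.
 \label{frullani}
\end{equation}
If $\theta_0=1/N$, the indicator is always $1$. We get $\E[(Y-4b)^2]\le Cg^2$, and the
first bound in \eqref{Y}.

Next take $\theta_0=\ee^{-2\varepsilon n}/a$, so that
$\log(b/\theta_0)\le3\varepsilon n$. If $y\ge\max\{X^{(K)},\varepsilon^{1/2}g\}$, then
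$Z(y)\le a\ee^{\varepsilon n}$, and the inner integral in \eqref{frullani} is at least
$\min\{y,\varepsilon n\}-b\ge\frac12\varepsilon^{1/2}g$. Hence
$$
\E\big(Y-\max\{X^{(K)},\varepsilon^{1/2}g\}\big)^+\le C\varepsilon^{1/2}g .
$$
Finally, let $z$ be the negative part of $X^{(K)}$. At least $N/2$ individuals lie at
or below $X^{(K)}$, so $f_0\ge\frac12z(1-\ee^{-z})\ge\frac14\min\{z,z^2\}$. By
\eqref{fisher} and \eqref{apriori}, $\E(z)\le C(v_N+v_N^{1/2})=o(g)$. This proves
\eqref{Y}.

\medskip
\noindent{\it Step 3.} Let $z_i:=(X_0^i-Y)^+$. For $y\ge Y$ we have $bZ(y)\le2$, so the
integrand in \eqref{thin}, with $\theta=b$, is at least $C^{-1}bZ(y)\min\{y,1\}$.
Consequently,
$$
\E\sum_i\min\{z_i,z_i^2\}\le2\,\E\int_Y^\infty Z(y)\min\{y,1\}\d y\le\frac{Cg}{ab}=o(g).
$$
Write $\pi_i=\pi_i(A)$ and
$J:=\sum_iz_i{\bf1}_{\{z_i>1\}}+\sum_i\pi_iz_i{\bf1}_{\{z_i\le1\}}$. By the
Cauchy--Schwarz inequality, Lemma \ref{l:gap} and $1/N\le g$,
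\begin{equation}
 \E(J)=o\big(g+D(A)\big).
 \label{J}
\end{equation}
As $\ee^z\le1+2z$ on $[0,1]$, we have
$\Phi_0(A+1)-\Phi_0(A)=\log\sum_i\pi_i\ee^{X_0^i}\le Y+2J$. So \eqref{identity},
\eqref{Y} and \eqref{J} give $D(A)\le Cg+o(D(A))$. Since $D(A)$ is finite, we conclude
that $D(A)=O(g)$, and then that $\E(J)=o(g)$.

By Jensen's inequality,
\begin{align*}
\Phi_0(A)-\log\Big(\frac1N\sum_i\ee^{A\min\{X_0^i,X^{(K)}\}}\Big)
&=-\log\sum_i\pi_i\,\ee^{-A(X_0^i-X^{(K)})^+}\\
&\le A\,(J+Y-X^{(K)}),
\end{align*}
and the right-hand side has mean at most $C\varepsilon^{1/2}n$. On the other hand,
$$
\sum_i\ee^{A\min\{X_0^i,X^{(K)}\}}=\sum_{\ell=1}^N\ee^{AX^{(\ell\vee K)}}
\le(1+\log N)\max_{K\le\ell\le N}\ell\,\ee^{AX^{(\ell)}} .
$$
The lemma follows.\qed

\subsection{Upper bound}

Fix $p\in(0,p_\infty)$ and let $A:=\lfloor pa\rfloor$. By Lemma \ref{l:tip},
$$
\log(24ND(A)+4)\le\log(CNg)=n+o(n).
$$
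Since $\lambda_N\to\lambda$ uniformly on $[0,p]$,
$$
\frac1n\sum_{k=0}^{A-1}[\Lambda(A)-\Lambda(k)]\to p\lambda(p)-\int_0^p\lambda(q)\d q
=\int_0^pq\,\lambda'(q)\d q .
$$
We insert both estimates in Lemma \ref{l:universal} and optimize over $p$. This gives
$\limsup_Na^2v_N/n\le V$.\qed

\subsection{Lower bound}

Since $v_N\ge0$, we may assume $V>0$. In particular, $\xi$ is not constant.

We begin by following a subpopulation along a path. Let $T=T_N\ge1$ be integers with
$T=O(a)$. Let $T\ge\theta_1\ge\cdots\ge\theta_T\ge0$ be deterministic, with
$\Lambda'(\theta_1)=O(g/a)$, and let $\ell\in\{1,\ldots,N\}$ be $\F_0$-measurable. Set
$$
u_j:=\Lambda'(\theta_j),\qquad I_j:=\theta_ju_j-\Lambda(\theta_j),\qquad
x_r:=X^{(\ell)}+u_1+\cdots+u_r,
$$
and
\begin{equation}
 \EE_r:=\log\ell+\sum_{j=0}^{r-1}x_j-\sum_{j=1}^rI_j-M_r,\qquad 1\le r\le T.
 \label{E}
\end{equation}
[One should read $\exp(\EE_r)$ as the predicted number of descendants of the $\ell$
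fittest individuals that follow the path $(x_j)$ up to generation $r$.] If the
prediction stays large, it is fulfilled, and so it cannot exceed the population size
by much:

\begin{lemma}
\label{l:path}
For every $\delta>0$,
$$
\P\Big(\min_{1\le r\le T}\EE_r\ge\log a+\delta n,\ \ \EE_T\ge\log N+\delta n\Big)\to0 .
$$
\end{lemma}

\noindent{\it Proof.} We condition on $\F_0$. Let
$w:=(2\sum_{j\le T}\Lambda''(\theta_j))^{1/2}$. By (H3), $w=o(g)$, so $Tw=o(n)$. Let
$(S_j)$ be a random walk whose $j$-th step has the law of $\xi-u_j$, and define
$$
h_r(z):=\E\Big[\exp\Big(\sum_{j=r}^{T-1}(x_j+S_j)\Big)
{\bf1}_{\{\max_{r\le j\le T}|S_j|\le w\}}\,\Big|\,S_r=z\Big].
$$
Tilt the $j$-th step exponentially with parameter $\theta_j$. It becomes centred, with
variance $\Lambda''(\theta_j)$. The original law of the steps after time $r$ has
density $\exp(-\sum_{j>r}[\theta_j(S_j-S_{j-1})+I_j])$ with respect to the tilted one.
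If $|S_j|\le w$ for $r\le j\le T$, summation by parts gives
$|\sum_{j>r}\theta_j(S_j-S_{j-1})|\le2Tw$. By Kolmogorov's inequality, the tilted walk
started at $0$ stays in $[-w,w]$ with probability at least $\frac12$. Hence
\begin{equation}
\begin{split}
 \sup_zh_r(z)&\le\exp\Big(\sum_{j=r}^{T-1}x_j-\sum_{j=r+1}^TI_j+3Tw\Big),\\
 h_0(0)&\ge\frac12\exp\Big(\sum_{j=0}^{T-1}x_j-\sum_{j=1}^TI_j-3Tw\Big).
\end{split}
\label{h}
\end{equation}

Consider a descendant, in generation $r$, of one of the $\ell$ fittest individuals of
generation $0$. Let $z$ be the sum of the $r$ mutations on its ancestral line, minus
$u_1+\cdots+u_r$. Give it the weight $h_r(z)$, and give all other individuals weight
$0$. Let
$$
W_r:=\frac{\ee^{M_r}}{\ell\,h_0(0)}\times(\hbox{total weight of generation }r).
$$
Then $W_0=1$. Since $M_r$ is $\F_{r-1}$-measurable, $W_r$ is a sum of $N$ terms that
are independent given $\F_{r-1}$. A descendant as above has log-fitness at least
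$x_r+z$, hence on average at least $\ee^{x_r+z-m_r}$ children. Also,
$h_r(z)\le\ee^{x_r+z}\,\E[h_{r+1}(z+\xi-u_{r+1})]$. It follows that
$\E(W_{r+1}\,|\,\F_r)\ge W_r$.

By \eqref{h}, every term of $W_r$ is at most $2\ee^{6Tw-\EE_r}$. So Proposition
\ref{p:GW} applies with $G_r:=\{\EE_r\ge\log a+\delta n\}$ and $L:=a\ee^{\delta n/2}$.
On $\{\EE_T\ge\log N+\delta n\}$, we have $W_T\le2N\ee^{6Tw-\EE_T}\le\frac14$. The
probability in the lemma is thus at most $\exp(-a\ee^{\delta n/2}/(4T))$.\qed

\bigskip

We now pass to the limit in the mean fitness. Let $\M_N(t):=M_{at}/n$ when $at$ is an
integer, and interpolate linearly. Let $F_r:=f_0+\cdots+f_{r-1}$. By \eqref{fisher},
$\overline X_r-\overline X_0-F_r$ is a martingale. For $y\le\log N$ we have
$y^2\ee^y\le(1+\log N)\,y(\ee^y-1)$. Each increment of the martingale therefore has
variance at most
$$
\frac{(1+\log N)v_N+\E(\xi^2)}N\le\frac{Cg^2}N,
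$$
by \eqref{apriori} and (H3). Since $a=o(N)$, this and \eqref{mean} show that
$\E|m_r-F_r|=o(g)$, uniformly in $r\le at$, for every fixed $t$.

Up to an error that tends to $0$ in probability, uniformly on compact sets, $\M_N$ is
thus the function $t\mapsto\int_0^tg^{-1}F_{\lfloor aq\rfloor}\d q$. This function is
non-negative and convex, and its slope at $t$ has mean at most $ta^2v_N/n$. So $(\M_N)$
is tight in $C[0,\infty)$. We fix a subsequence along which $a^2v_N/n$ tends to its
lower limit $\underline v$, and $\M_N$ converges in law to some $\M$. Then $\M$ is
convex, $\M\ge0=\M(0)$, and by Fatou's lemma,
\begin{equation}
 \E[\M(1)]\le\frac{\underline v}{2}.
 \label{fatou}
\end{equation}
By stationarity, for fixed $\sigma,\sigma'>0$, the law of
$$
\Delta_{\sigma,\sigma'}(t):=\frac{\M(t+\sigma)-\M(t)}\sigma-\frac{\M(t)-\M(t-\sigma')}{\sigma'}
$$
does not depend on $t\ge\sigma'$.

Call $c\ge0$ \emph{admissible} if $t\mapsto\M(t)-ct^2/2$ is almost surely convex. [In
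words, the rescaled mean fitness never moves at a speed lower than $c$.] We have just
seen that $0$ is admissible.

\begin{lemma}
\label{l:boot}
If $c_0$ is admissible and $c_0<c<\frac12(c_0+V)$, then $c$ is admissible.
\end{lemma}

Let us first deduce the lower bound. By iteration of Lemma \ref{l:boot}, every
$c\in[0,V)$ is admissible. Since $\M\ge0=\M(0)$, this implies $\M(1)\ge V/2$ almost
surely. By \eqref{fatou}, $\underline v\ge V$, which completes the proof of Theorem
\ref{t:main}.

\bigskip

\noindent{\it Proof of Lemma \ref{l:boot}.} Note that $0<c-c_0<V-c$. The definition of
$V$ gives
\begin{equation}
 1-\int_0^pq\,(c-\lambda'(q))\d q\ge(V-c)\frac{p^2}2
 \qquad\hbox{for all finite }p\in(0,p_\infty].
 \label{defV}
\end{equation}

\medskip
\noindent{\it Step 1: the largest tilt.} Suppose that $\lambda_N'(p)\le c$ for
infinitely many $N$. Then $p\le p_\infty$ and $\lambda'\le c$ on $(0,p)$, so
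$p^2\le2/(V-c)$ by \eqref{defV}. Hence, for large $N$, there is $\tau_N$ with
$\lambda_N'(\tau_N)=c$, and $(\tau_N)$ is bounded. It is bounded away from $0$, because
$\lambda_N'(p)\le\lambda_N(2p)/p$ and $\lambda(p)=o(p)$. Along a further subsequence,
$\tau_N\to\tau\in(0,\infty)$, with $\tau\le p_\infty$.

Write $\bar c:=cg/a=\Lambda'(a\tau_N)$ and $\bar c_0:=c_0g/a$. Let $\Lambda_c$ be equal
to $\Lambda$ on $[0,a\tau_N]$, and continued linearly with slope $\bar c$. Set
$$
B(T):=\sum_{k=0}^{T-1}\Lambda_c(k).
$$
Choose $\sigma_0>0$ so small that
$$
\alpha(t):=\frac12\big[(V-c)(t\wedge\tau)^2-(c-c_0)t^2\big]>0
\qquad\hbox{for all }t\in(0,\tau+\sigma_0].
$$

\medskip
\noindent{\it Step 2: an upper bound at time $a\tau$.} Let $A:=\lfloor a\tau_N\rfloor$,
so that $\Lambda(A)\le\bar cA=O(g)$. Fix $\varepsilon\in(0,\frac12)$. Let $\ell$ attain
the maximum in Lemma \ref{l:tip}, and let $x:=X^{(\ell)}$. By \eqref{mgf},
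$$
\exp\big(M_r+\Phi_r(A-r)+B(A-r)\big),\qquad0\le r\le A,
$$
is a martingale. [This is the unbiasedness of particle approximations of Feynman--Kac
formulas \cite{delmoral}.] So $\E(\ee^{M_A}\,|\,\F_0)=\ee^{\Phi_0(A)+B(A)}$. By Lemma
\ref{l:tip} and two applications of Markov's inequality, with probability at least
$1-C\varepsilon^{1/4}-o(1)$,
\begin{equation}
 M_A\le\log\frac\ell N+Ax+B(A)+2\varepsilon^{1/4}n .
 \label{up}
\end{equation}

\medskip
\noindent{\it Step 3: a lower bound at nearby times.} Fix $t\in(0,\tau+\sigma_0]$ and
let $T:=\lfloor at\rfloor$. We claim that, with probability tending to $1$,
\begin{equation}
 M_T\ge\log\frac\ell N+Tx+B(T)-\varepsilon n .
 \label{low}
\end{equation}
We use Lemma \ref{l:path} with $\theta_j:=\min\{T-j,\,a\tau_N\}$. Then
$0\le u_j\le\bar c$ and $I_j=(T-j)u_j-\Lambda_c(T-j)$, so \eqref{E} becomes
$$
\EE_r=\log\ell+rx-M_r+\sum_{j=1}^r\big[\Lambda_c(T-j)-(T-r)u_j\big].
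$$
In particular, \eqref{low} says that $\EE_T\le\log N+\varepsilon n$. Since
$\Lambda_c(T-j)\ge\Lambda_c(T)-j\bar c$,
\begin{equation}
 \EE_r\ge\log\ell+rx-M_r+r\Lambda_c(T)-\bar c\,\frac{r(T+1)}2-\bar c\,\frac{r(T-r)}2 .
 \label{Er}
\end{equation}
Because $c_0$ is admissible, there are random variables $\zeta_N$, tending to $0$ in
probability, such that
\begin{equation}
 M_r\le\frac rT\,M_T-\bar c_0\,\frac{r(T-r)}2+\zeta_Nn,\qquad0\le r\le T .
 \label{chord}
\end{equation}
Suppose that \eqref{low} fails. Then $M_T\le\log(\ell/N)+Tx+B(T)$. Inserting this in
\eqref{chord}, and the result in \eqref{Er}, we obtain
\begin{equation}
 \EE_r\ge\Big(1-\frac rT\Big)\log\ell
 +\frac rT\Big[\log N-Q-(\bar c-\bar c_0)\frac{T^2}2\Big]-\zeta_Nn ,
 \label{Er2}
\end{equation}
where $Q:=B(T)-T\Lambda_c(T)+\bar c\,T(T+1)/2$. Comparing the sum $B(T)$ with an
integral and integrating by parts,
$$
Q=\int_0^Tq\,\big(\bar c-\Lambda_c'(q)\big)\d q+O(g)
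=n\int_0^{t\wedge\tau}q\,(c-\lambda'(q))\d q+o(n).
$$
Here we used that $0\le\lambda_N'\le c$ on $[0,\tau_N]$, and that
$\lambda_N'\to\lambda'$ almost everywhere on $(0,\tau)$. Recall that
$\log N=\log a+n$. By \eqref{defV}, the bracket in \eqref{Er2} is at least
$\log a+\alpha(t)n-o(n)$. Also $\log\ell\ge\log a+\varepsilon n$. The failure of
\eqref{low} thus implies both
$$
\min_{1\le r\le T}\EE_r\ge\log a+\big(\min\{\varepsilon,\alpha(t)\}-\zeta_N-o(1)\big)n
\qquad\hbox{and}\qquad \EE_T>\log N+\varepsilon n .
$$
Lemma \ref{l:path}, with $\delta:=\frac12\min\{\varepsilon,\alpha(t)\}$, proves the
claim.

\medskip
\noindent{\it Step 4: conclusion.} Fix $\sigma\in(0,\sigma_0]$ and
$\sigma'\in(0,\tau)$. Let $T_+:=\lfloor a(\tau+\sigma)\rfloor$ and
$T_-:=\lfloor a(\tau-\sigma')\rfloor$. By \eqref{up} and \eqref{low}, with probability
at least $1-C\varepsilon^{1/4}-o(1)$,
$$
M_{T_\pm}-M_A\ge(T_\pm-A)x+B(T_\pm)-B(A)-3\varepsilon^{1/4}n .
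$$
We divide by $|T_\pm-A|$ and add the two inequalities, so that $x$ cancels. Since
$\Lambda_c$ is non-decreasing, with slope $\bar c$ beyond $A+1$,
$$
\frac{B(T_+)-B(A)}{T_+-A}\ge\Lambda_c(A)+\frac{c\sigma}2\,g-o(g),\qquad
\frac{B(A)-B(T_-)}{A-T_-}\le\Lambda_c(A).
$$
With the same probability, therefore,
$$
\frac1g\Big[\frac{M_{T_+}-M_A}{T_+-A}-\frac{M_A-M_{T_-}}{A-T_-}\Big]
\ge\frac{c\sigma}2-3\varepsilon^{1/4}\Big(\frac1\sigma+\frac1{\sigma'}\Big)-o(1).
$$
The left-hand side converges in law to $\Delta_{\sigma,\sigma'}(\tau)$. Letting
$N\to\infty$ and then $\varepsilon\to0$, we find that
$\Delta_{\sigma,\sigma'}(\tau)\ge c\sigma/2$ almost surely. By stationarity and
continuity, almost surely, $\Delta_{\sigma,\sigma'}(t)\ge c\sigma/2$ simultaneously for
all such $\sigma$, $\sigma'$ and all $t\ge\sigma'$.

The right derivative $\M'$ is non-decreasing, hence differentiable almost everywhere.
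At a point of differentiability, we let $\sigma'\to0$ and then $\sigma\to0$, and get
$\M''(t)\ge c$. So $\M'(t_2)-\M'(t_1)\ge\int_{t_1}^{t_2}\M''(t)\d t\ge c(t_2-t_1)$ for
$t_1<t_2$. This says that $c$ is admissible.\qed

\section{Application to Muller's ratchet and to adaptation}
\label{s:appl}

In this section $\xi$ is not centred. Theorem \ref{t:main} is applied to
$\xi-\E(\xi)$, and $\lambda_N$ refers to this centred variable. The conclusion reads
\begin{equation}
 v_N=\E(\xi)+(V+o(1))\,\frac n{a^2}.
 \label{uncentred}
\end{equation}

\noindent{\it Proof of Theorem \ref{t:ratchet}.} Let $\varsigma:=-\log(1-s)\sim s$.
Then $-\xi/\varsigma$ is Poisson with mean $U$, and $v_N=-\varsigma R_N$. Take
$a:=1/\varsigma$, so that $n\sim\log(Ns)$ and
$$
\lambda_N(p)=\frac U{\varsigma n}(\ee^{-p}-1+p)\to\lambda(p):=\frac1\kappa(\ee^{-p}-1+p).
$$
As $\lambda_N''$ is bounded, (H1)--(H3) hold. By \eqref{uncentred},
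$R_N/U\to1-\kappa V$.

If $\kappa<1$, the equation in \eqref{pstar} is
$1-\ee^{-p_*}(1+p_*+\frac12p_*^2)=\kappa$. It has a unique positive root, and
$1-\kappa V=\ee^{-p_*}$. With $\varrho=\ee^{-p_*}$, this is \eqref{rwc}. If
$\kappa\ge1$, then
$$
\kappa V=1+\inf_{p>0}\frac2{p^2}\Big(\kappa-\int_0^pq\,\ee^{-q}\d q\Big)=1 ,
$$
so $R_N/U\to0$.\qed

\bigskip

We turn to adapting populations. Below, $\eta>0$ is a constant, and $s$, $U$ and
$\sigma$ are positive numbers that may depend on $N$.

\begin{theorem}
\label{t:adapt}
{\rm (i)} Let $\zeta$ be a fixed random variable with $\P(\zeta>0)>0$,
$\E(\zeta^2)<\infty$ and $\E(\ee^{p\zeta})<\infty$ for all $p\ge0$. Let $\xi$ be the sum
of a Poisson number, with mean $U$, of independent copies of $s\zeta$. If $s$ and $U$
are as in Theorem \ref{t:ratchet}, then
$$
\frac{v_N}{sU}\to\E(\zeta\,\ee^{p_*\zeta}),\qquad\hbox{where}\qquad
\frac12\int_0^{p_*}q^2\,\E(\zeta^2\ee^{q\zeta})\d q=\kappa .
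$$

\noindent{\rm (ii)} Let $\xi$ be centred Gaussian with variance $\sigma^2$, where
$N^{-3/2+\eta}\le\sigma=O(1)$. Then
$$
v_N\sim\big(6\,\sigma^4\log(N\sigma^{2/3})\big)^{1/3}.
$$

\noindent{\rm (iii)} Let $\xi/s$ be Poisson with mean $U$, where
$N^{-1+\eta}\le s=O(1)$. Suppose that $H:=\log(\frac sU\log(Ns))$ tends to infinity and
is $o(\log N)$. Then
$$
v_N\sim\frac{2s^2\log(Ns)}{H^2}.
$$
In particular, $v_N\sim2s^2\log N/(\log\log N)^2$ if $s$ and $U$ are fixed.
\end{theorem}

\noindent{\it Proof.} In each case (H1) is immediate for the scale $a$ chosen below.

(i) Take $a:=1/s$. Then $\lambda_N(p)=\frac U{sn}\E(\ee^{p\zeta}-1-p\zeta)$, with
$\frac U{sn}\to\frac1\kappa$. So (H2) and (H3) hold, with $p_\infty=\infty$. The root
$p_*$ exists because $\P(\zeta>0)>0$. We conclude by \eqref{pstar} and
\eqref{uncentred}.

(ii) Define $a$ by $\sigma^2a^3=\log(N\sigma^{2/3})$. Then
$n\sim\log(N\sigma^{2/3})$ and $\lambda_N(p)=\frac{\sigma^2a^3}{2n}p^2\to\frac{p^2}2$,
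so (H2) and (H3) hold. By \eqref{pstar}, $V=6^{1/3}$, while
$n/a^2\sim(\sigma^4n)^{1/3}$.

(iii) Take $a:=H/s$, so that $n\sim\log(Ns)$. We have
$$
\lambda_N(p)=\epsilon_N(\ee^{Hp}-1-Hp),\qquad\epsilon_N:=\frac{HU}{sn}\sim H\ee^{-H}.
$$
Thus (H2) holds with $p_\infty=1$ and $\lambda=0$, which gives $V=2$. Since
$\lambda_N''=H\lambda_N'+\epsilon_NH^2$ and $H=o(n)$, (H3) holds as well. Finally,
$\E(\xi)=sU\sim s^2n\,\ee^{-H}$ is negligible in \eqref{uncentred} compared with
$n/a^2=s^2n/H^2$.\qed

\end{document}
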